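\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[Probability gaps for power words]{Probability gaps for power words in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20P05, 20D60, 20F50}
\keywords{Probabilistic identities, exponent, Sylow subgroups, coprime action}

\begin{abstract} Let $G$ be a finite group whose exponent does not divide $n$, and let $P_n(G)$ be the proportion of its elements satisfying $x^n=1$. We prove two theorems.

\noindent If the Sylow subgroups of $G$ have nilpotency class at most $c$, then $P_n(G)\le 1-\epsilon$, where $\epsilon>0$ depends only on $n$ and $c$.

\noindent If $n$ is squarefree, the same holds with derived length in place of nilpotency class.

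\noindent This settles Dixon's question on probability gaps for power words in soluble groups of bounded derived length: the word $x^n$ has a gap for every derived length if and only if $n$ is squarefree.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$ and a positive integer $n$, write $P_n(G)$ for the proportion of elements $x\in G$ with $x^n=1$. The word $x^n$ is said to have a \emph{gap} in a class of finite groups if there is $\epsilon>0$ such that every group in the class with $P_n(G)>1-\epsilon$ has exponent dividing $n$. Dixon asked whether every word has a gap, in the analogous sense, in the class of all finite groups \cite{dixon}. For power words the question is closely related to the conjecture of L\'evai and Pyber on profinite groups in which the solutions of $x^n=1$ have positive measure \cite{lp}.

The gap for $x^2$ goes back to Miller \cite{miller}, and the one for $x^3$ is due to Laffey \cite{laffey3,laffeyp}. Laffey also proved that $P_p(G)\le p/(p+1)$ if $p$ is a prime and $G$ is not a $p$-group. Mann and Mart\'inez obtained a gap for every $n$ in groups with a bounded number of generators \cite{mm}. On the other hand, the recent preprint \cite{abs} shows that $x^n$ has no gap in the class of all finite groups if $n$ is divisible by the square of a prime. It is asked in \cite[Section 12.5]{abs} whether a gap exists in nilpotent groups of bounded class. We show that it does, and that the hypothesis is needed only for Sylow subgroups.

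\begin{theorem}\label{main1}
For all positive integers $n,c$ there is $\epsilon>0$ with the following property. Let $G$ be a finite group whose Sylow $p$-subgroups have class at most $c$ for every prime $p$ dividing $n$. If $P_n(G)>1-\epsilon$, then $G$ has exponent dividing $n$.
\end{theorem}

The nilpotent case is an easy consequence of the fact that the power map is a polynomial of bounded degree. The difficulty in general is that the $p$-part of a random element $g$ lies in the centralizer of the $p'$-part of $g$, and so may be very far from uniformly distributed.

When $n$ is squarefree the bound on the class can be dropped.

\begin{theorem}\label{main2}
For every squarefree $n$ and every $d$ there is $\epsilon>0$ with the following property. Let $G$ be a finite group whose Sylow $p$-subgroups have derived length at most $d$ for every prime $p\ge5$ dividing $n$. If $P_n(G)>1-\epsilon$, then $G$ has exponent dividing $n$.
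\end{theorem}

Neither theorem assumes that $G$ is soluble. For soluble groups of bounded derived length we obtain a complete answer.

\begin{corollary}\label{cor}
The word $x^n$ has a gap in the class of finite soluble groups of derived length at most $d$, for every $d$, if and only if $n$ is squarefree.
\end{corollary}

We do not decide whether $x^n$, with $n$ squarefree, has a gap in the class of all finite groups. For a prime $n=p$ such a gap would bound the index of a nontrivial Hughes subgroup in a finite $p$-group. By Theorem \ref{main2}, any sequence of counterexamples must have Sylow $p$-subgroups of unbounded derived length for some prime $p\ge 5$ dividing $n$.

Section \ref{sec:2} lists the tools that we use. In Section \ref{sec:3} we prove a nonvanishing result for functions on product spaces, and in Section \ref{sec:4} we apply it to fixed points of the $p'$-part of a random element. The results stated above are deduced in Section \ref{sec:5}.

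\section{Preliminaries}\label{sec:2}

All modules are finite-dimensional left modules. The $p$-part and the $p'$-part of an element $g$ are denoted by $g_p$ and $g_{p'}$. The \emph{density} of a set $X$ in a finite set $Y$ is $|X\cap Y|/|Y|$. We write $I(G)$ for the augmentation ideal of the group algebra of $G$ over the prime field under consideration.

We use freely the Frattini argument, the Schur--Zassenhaus theorem, and the equality $C_{G/N}(A)=C_G(A)N/N$ for coprime actions \cite[Chapters 1 and 3]{isaacs}. We also use that a $p$-group acting on a set of size prime to $p$ has a fixed point.

The first theorem follows from Higgins' work on Engel Lie rings \cite{higgins}; see also \cite[Chapter 7]{rob}.

\begin{theorem}\label{higgins}
A soluble group of prime exponent $p$ and derived length $d$ is nilpotent of $(p,d)$-bounded class.
\end{theorem}

\begin{lemma}\label{loewy}
There is $N=N(p,c)$ with the following property. If $P$ is a finite group of exponent $p$ and class at most $c$, and $A$ is an $\F_pP$-module with $(u-1)^{p-1}A=0$ for all $u\in P$, then $I(P)^NA=0$.
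\end{lemma}
\begin{proof}
Since $(u-1)^{p-1}=1+u+\dots+u^{p-1}$, the group $A\rtimes P$ has exponent $p$. Apply Theorem \ref{higgins} to it.
\end{proof}

The next two results depend on the classification of finite simple groups. Groups of prime order count as simple.

\begin{lemma}\label{series}
Let $H$ be a finite group of exponent dividing $e$ whose Sylow subgroups have class at most $c$. Then $H$ has a normal series of $(e,c)$-bounded length in which each factor is a direct power of a simple group of $e$-bounded order.
\end{lemma}
\begin{proof}
The Hall--Higman theory \cite{hh} gives a normal series of $e$-bounded length with factors that are nilpotent or direct products of nonabelian simple groups. Only finitely many finite simple groups have exponent dividing $e$, and the nilpotent factors have class at most $c$. So the series has a refinement of the required kind.
\end{proof}

The following is a special case of the results of Larsen and Shalev \cite{ls}.

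\begin{theorem}\label{larsen}
For every $n$ there are $\eta>0$ and $s$ such that, if $P_n(G)>1-\eta$, then all nonabelian composition factors of $G$ have order at most $s$.
\end{theorem}

\begin{lemma}\label{coset}
Let $R$ be a normal $q$-subgroup of a finite group $H$, let $k\in H$, and put $C=C_R(k_{q'})$. A union of conjugacy classes of $H$ has the same density in $kR$ as in $kC$.
\end{lemma}
\begin{proof}
If $g\in kR$, then $g_{q'}$ is a $q'$-element of $k_{q'}R$ and hence is conjugate to $k_{q'}$ under $R$. Thus $R$ permutes transitively the nonempty fibres of the map $g\mapsto g_{q'}$ on $kR$. The fibre over $k_{q'}$ is $kC$.
\end{proof}

Let $\varphi$ be a function from a finite $p$-group $P$ to an $\F_p$-space. We extend it linearly to $\F_pP$ and say that it has \emph{degree at most $D$} if it vanishes on $I(P)^{D+1}$.

\begin{lemma}\label{sz}
Suppose that $\varphi$ has degree at most $D$. If $C\le P$ and $\varphi$ is not identically zero on a coset $uC$, then its support has density at least $2^{-D}$ in $uC$.
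\end{lemma}
\begin{proof}
We may assume that $\varphi$ is not constant on $uC$. Then for some $y\in C$ the function $\varphi(xy)-\varphi(x)$ is not identically zero on $uC$. Its degree is at most $D-1$, and its support in $uC$ is at most twice as large as that of $\varphi$. Use induction on $D$.
\end{proof}

\begin{lemma}\label{power}
Let $P$ be a finite $p$-group of class at most $c$, and suppose that all $m$th powers in $P$ lie in an elementary abelian subgroup $M$. Then $x\mapsto x^m$, viewed as a function from $P$ to $M$, has degree at most $c$.
\end{lemma}
\begin{proof}
The value of this function at $x(y_1-1)\cdots(y_{c+1}-1)$ is the value of a group word $w(x,y_1,\dots,y_{c+1})$, and it is trivial whenever some $y_i=1$. For $i=1,\dots,c+1$ in turn, replace $w$ with $w\cdot(w|_{y_i=1})^{-1}$. This does not change the values of $w$ on $P$. The resulting word becomes trivial in the free group when any $y_i$ is deleted. Hence every nonconstant monomial in its Magnus expansion involves all the $y_i$, and the word lies in the $(c+1)$st term of the lower central series. It therefore vanishes on $P$.
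\end{proof}

\section{Nonvanishing on product spaces}\label{sec:3}

Throughout this section $\Omega=\Omega_1\times\dots\times\Omega_m$, where each $\Omega_l$ is a nonempty set with at most $b$ elements. A function from $\Omega$ to a vector space has \emph{width at most $D$} if it is a sum of functions each depending on at most $D$ coordinates.

A \emph{filtration of depth $s$} on a group $\Gamma$ is a family of normal subgroups $\Gamma_S$, indexed by the subsets $S$ of $\{1,\dots,m\}$, such that
\[
\Gamma_\emptyset=\Gamma,\qquad [\Gamma_S,\Gamma_T]\le\Gamma_{S\cup T},\qquad \Gamma_S=1\ \text{ if }|S|>s .
\]
A map $\Omega\to\Gamma$ has \emph{type $S$} if it takes values in $\Gamma_S$ and depends only on the coordinates in $S$. A pointwise product of such maps, of any types, is called \emph{admissible}. The admissible maps form a group containing the constants.

The proof below adapts the polynomial exhaustion argument of Bergelson \cite{berg}, in the form used for nilpotent groups by Leibman \cite{leib} and Walsh \cite{walsh}.

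\begin{proposition}\label{nonvanish}
Let $\Gamma$ have a filtration of depth $s$ and act linearly on a vector space $V$. Let
\[
E(x)=\sum_{j=1}^t\beta_j(x)v_j(x)\qquad(x\in\Omega),
\]
where the $\beta_j$ are admissible and the $v_j\colon\Omega\to V$ have width at most $D$. If $E\ne0$, then the density of the support of $E$ in $\Omega$ is at least a positive constant depending only on $b,s,t,D$.
\end{proposition}
\begin{proof}
We shall fix coordinates one at a time. Let $A$ be the set of coordinates not yet fixed, and put $\Omega_A=\prod_{l\in A}\Omega_l$. A map on $\Omega_A$ has type $S$ if it takes values in $\Gamma_S$ and depends only on the coordinates in $S\cap A$. Let $\PP_i^A$ be the group generated by the maps of all types $S$ with $|S|+|S\setminus A|\ge i$. A commutator of maps of types $S$ and $T$ has type $S\cup T$, so $\PP_i^A$ is normal in $\PP_0^A$. Also $\PP^A_{2s+1}=1$.

For $l\in A$ and $a\in\Omega_l$, let $\rho_a$ be the substitution $x_l=a$, and put $A'=A\setminus\{l\}$. Then $\rho_a$ is a homomorphism from $\PP_i^A$ to $\PP_i^{A'}$. Moreover,
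\begin{equation}\label{close}
\rho_a\alpha\equiv\rho_{a'}\alpha\pmod{\PP_{i+1}^{A'}}\qquad\text{for }\alpha\in\PP_i^A\text{ and }a,a'\in\Omega_l .
\end{equation}
It is enough to check this for a generator $\alpha$ of type $S$. If $l\notin S$, the two sides are equal. If $l\in S$, both belong to $\PP_{i+1}^{A'}$. From now on we omit the superscripts.

Suppose that $E=\sum\beta_jv_j$ is a nonzero function on $\Omega_A$, with $\beta_j\in\PP_0$ and $v_j$ of width at most $D$. A \emph{step} at one of its terms $\gamma v$ is the following operation. If $\gamma^{-1}E$ is constant, then $E$ vanishes nowhere and we stop. Otherwise there are $l\in A$ and $a,a'\in\Omega_l$ such that
\[
E'=\rho_a(\gamma^{-1}E)-\rho_{a'}(\gamma^{-1}E)\ne0,
\]
and we replace $E$ with $E'$. Each term $\beta_jv_j$ has two \emph{descendants} in $E'$, with maps $\rho_a(\gamma^{-1}\beta_j)$ and $\rho_{a'}(\gamma^{-1}\beta_j)$. Their coefficients again have width at most $D$. If the support of $E'$ has density $\delta$, then that of $E$ has density at least $\delta/b$. So it suffices to stop after a bounded number of steps.

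We claim the following. Let $Z$ be a set of terms whose maps lie in one coset of $\PP_i$. Then, after an $(s,D,|Z|)$-bounded number of steps, all made at terms of $Z$ or their descendants, either we have stopped or the descendants of $Z$ have cancelled out.

Use downward induction on $i$. For $i=2s+1$ all the maps in $Z$ coincide, and we merge $Z$ into one term $\gamma v$. A step at this term turns it into $\rho_av-\rho_{a'}v$, which has width at most $D-1$, or is zero if $D=0$. Thus $D+1$ steps suffice.

For $i\le 2s$, divide $Z$ into classes according to the cosets of $\PP_{i+1}$. Consider a step at any term of $Z$. Afterwards the maps of all descendants of $Z$ lie in $\PP_i$. By (\ref{close}), the maps descending from any one class lie in a single coset of $\PP_{i+1}$. The same holds after further steps at descendants of $Z$. We may therefore apply the induction hypothesis to the first class, then to the descendants of the second class, and so on. There are at most $|Z|$ classes, and each step at most doubles the number of terms. This proves the claim.

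Finally, take $i=0$ and let $Z$ consist of all terms. The function remains nonzero at each step, so the terms cannot all cancel. Hence we stop after boundedly many steps.
\end{proof}

\section{Fixed points of the $p'$-part of a random element}\label{sec:4}

Throughout this section $p$ is a prime, and $H$ is a finite group of exponent dividing $e$ whose Sylow subgroups have class at most $c$. We allow $p$ not to divide $|H|$. Let $e'$ be the $p'$-part of $e$.

A \emph{test} on $H$ consists of $\F_pH$-modules $W_1,\dots,W_r,M$, where $r\ge0$, and a function
\[
\sigma\colon\{p\text{-elements of }H\}\longrightarrow \operatorname{Hom}(W_1\otimes\dots\otimes W_r,M)
\]
that is not identically zero and satisfies $\sigma(xux^{-1})=x\circ\sigma(u)\circ x^{-1}$ for all $x\in H$. The empty tensor product is $\F_p$. An element $g\in H$ is \emph{detected} if $\sigma(g_p)$ does not vanish on
\[
C_{W_1}(g_{p'})\otimes\dots\otimes C_{W_r}(g_{p'}).
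\]
The detected elements form a union of conjugacy classes. A test restricts to a test on any subgroup containing a Sylow $p$-subgroup of $H$.

We use two kinds of tests. A test is \emph{polynomial, of complexity at most $\kappa$}, if $\sigma$ has degree at most $D$ on the Sylow $p$-subgroups, where $r+D\le\kappa$. A \emph{norm test} is one in which the Sylow $p$-subgroups of $H$ have exponent $p$, $r=1$, $W_1=M$ and $\sigma(u)=(u-1)^{p-1}$. Norm tests are assigned complexity $1$.

Fix a test of either kind, of complexity at most $\kappa$. In this section ``bounded'' means bounded in terms of $e,c,\kappa$, and a set is \emph{large} in another if its density there is at least a positive constant depending only on $e,c,\kappa$. In particular, the constants do not depend on $p$. Our aim is the following result.

\begin{proposition}\label{detect}
The set of detected elements is large in $H$.
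\end{proposition}

\begin{lemma}\label{family}
Let $\Omega$ be as in Section \ref{sec:3}, with $b$ bounded, and let $\Gamma\le H$ have a filtration of bounded depth. Let $g\colon\Omega\to\Gamma$ be an admissible map with at least one detected value. If the test is polynomial, assume also that
\[
g(x)_p=z(x)u(x)z(x)^{-1},\qquad u(x)=u_0u_1(x_1)\cdots u_m(x_m),
\]
where $z$ is admissible, and $u_0$ and all $u_l(x_l)$ lie in one Sylow $p$-subgroup of $H$. Then the set of $x$ for which $g(x)$ is detected is large in $\Omega$.
\end{lemma}
\begin{proof}
The maps $g_p$ and $h=g_{p'}$ are powers of $g$, so they are admissible. The operator $\sum_{j<e'}h(x)^j$ maps each $W_i$ onto $C_{W_i}(h(x))$. Hence $g(x)$ is detected if and only if
\[
E(x)=\sum_{0\le j_1,\dots,j_r<e'}\sigma(g(x)_p)\circ\bigl(h(x)^{j_1}\otimes\dots\otimes h(x)^{j_r}\bigr)
\]
is nonzero. Give $\Gamma^{r+1}$ the filtration $(\Gamma_S^{r+1})$, and let it act on $\operatorname{Hom}(\bigotimes W_i,M)$ by
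\[
(y_0,\dots,y_r)\tau=y_0\circ\tau\circ(y_1^{-1}\otimes\dots\otimes y_r^{-1}).
\]
For a polynomial test we have
\[
E=\sum(z,h^{-j_1}z,\dots,h^{-j_r}z)\,\sigma(u).
\]
Expanding $u=u_0\prod_l\bigl(1+(u_l-1)\bigr)$ shows that $\sigma(u(x))$ has width at most $\kappa$. For a norm test, $E$ is a sum of $pe'\le e$ terms of the form $(g^j,1)\,\mathrm{id}_M$. In both cases Proposition \ref{nonvanish} applies.
\end{proof}

The next two lemmas pass from one detected element to many detected elements in its coset.

\begin{lemma}\label{nilp}
Let $R$ be a nilpotent normal $p'$-subgroup of $H$. If $k$ is detected, then the set of detected elements is large in $kR$.
\end{lemma}
\begin{proof}
Treating the Sylow subgroups of $R$ one after another, we may assume that $R$ is a $q$-group. By Lemma \ref{coset} it suffices to consider $kC$, where $C=C_R(k_{q'})$. The group
\[
\Gamma=\langle k\rangle C=\langle k_{q'}\rangle\times\langle k_q\rangle C
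\]
is nilpotent of class at most $c$. For $S\neq\emptyset$ put $\Gamma_S=\gamma_{|S|}(\Gamma)$. A composition series of $C$ provides elements $y_1,\dots,y_m$ such that
\[
g(x)=ky_1^{x_1}\cdots y_m^{x_m}
\]
is a bijection from $\{0,\dots,q-1\}^m$ to $kC$. This map is admissible, and $g(x)_p=k_p$ for all $x$. Apply Lemma \ref{family}.
\end{proof}

\begin{lemma}\label{semisimple}
Let $U_0\le U$ be normal subgroups of $H$ such that $U/U_0$ is a direct power of a nonabelian simple group $T$. Suppose that $U_0$ is a nilpotent $p'$-group and that every prime dividing $|U_0|$ divides $|T|$. If $k$ is detected, then the set of detected elements is large in $kU$.
\end{lemma}
\begin{proof}
Use bars for images modulo $U_0$. Write $\bar U=B_1\times\dots\times B_m$, where each $B_l$ is the product of a $\langle k\rangle$-orbit of simple factors. The orders of the $B_l$ are bounded. Let $L_l$ be the preimage of $B_l$ in $U$; it is normal in $\Gamma=\langle k\rangle U$. For $S\ne\emptyset$ let $\Gamma_S$ be the product of the subgroups $[L_{l_1},\dots,L_{l_j}]$ over all orderings $l_1,\dots,l_j$ of $S$. The Three Subgroups Lemma, followed by deletion of repeated entries, gives $[\Gamma_S,\Gamma_{S'}]\le\Gamma_{S\cup S'}$.

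We show that this filtration has bounded depth. The group $U_0$ has a characteristic central series of bounded length $f$ with elementary abelian factors. Let $A$ be one of the factors, of exponent $q$. Let $Q$ be a Sylow $q$-subgroup of $U$, and put $Q_l=\bar Q\cap B_l$. As $Q$ has class at most $c$, we have $I(\bar Q)^cA=0$. Since $q$ divides $|T|$, the normal closure of $Q_l$ in $B_l$ is $B_l$. Thus $I(Q_l)$ generates $I(B_l)$ as a two-sided ideal of $\F_qB_l$. Distinct $B_l$ commute, and therefore
\[
I(B_{l_1})\cdots I(B_{l_c})A=0
\]
for distinct $l_1,\dots,l_c$. Since $[L_l,L_{l'}]\le U_0$ for $l\neq l'$, it follows that $\Gamma_S=1$ when $|S|\ge cf+2$.

Take $\Omega_l=B_l$. For each $x_l\in B_l$ choose a preimage $a_l(x_l)\in L_l$, with $a_l(1)=1$. The map $g(x)=ka_1(x_1)\cdots a_m(x_m)$ is admissible and takes the value $k$.

To verify the remaining hypothesis of Lemma \ref{family}, let $P$ be a Sylow $p$-subgroup of $H$ containing $k_p$. Define $b_l(x_l)\in B_l$ by $(\bar kx_l)_p=\bar k_pb_l(x_l)$. Then
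\[
\overline{g(x)}_p=\bar k_pb_1(x_1)\cdots b_m(x_m).
\]
The subgroup $P\cap L_l$ is a Sylow $p$-subgroup of $L_l$ normalized by $k_p$. So $\bar k_pb_l(x_l)$ is conjugate under $B_l$ to the image of $k_pu_l(x_l)$ for some $u_l(x_l)\in P\cap L_l$. Put $u(x)=k_pu_1(x_1)\cdots u_m(x_m)$. Let $\PP$ be the finite group of admissible maps, and let $\mathcal O$ be its normal $p'$-subgroup of maps with values in $U_0$. Lifting the conjugating elements to the $L_l$ and multiplying them, we find a conjugate $u'$ of $g_p$ in $\PP$ with $u'\in u\mathcal O$. Both $u$ and $u'$ are $p$-elements of $\PP$. By Sylow's theorem in $\langle u\rangle\mathcal O$, they are conjugate under $\mathcal O$. Hence $g_p=zuz^{-1}$ with $z\in\PP$, as required.

By Lemma \ref{family}, the cosets of $U_0$ containing a detected element form a large subset of $kU/U_0$. Apply Lemma \ref{nilp} to each of them.
\end{proof}

A normal $p$-subgroup can be factored out, at the cost of changing the test.

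\begin{lemma}\label{descent}
Let $F$ be a normal $p$-subgroup of $H$. There is a polynomial or norm test $\sigma'$ of bounded complexity on $H/F$ such that, whenever $gF$ is detected by $\sigma'$, the set of elements detected by $\sigma$ is large in $gF$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $H$, and write $I=I(F)$.

Suppose first that $\sigma$ is a norm test. Then $g$ is detected exactly when $\sum_{j<pe'}g^j$ is nonzero on $M$. Consider the $H/F$-module $\bigoplus_jI^jM/I^{j+1}M$. If $(u-1)^{p-1}$ is nonzero on it for some $u\in P$, its norm test has the required property. Otherwise Lemma \ref{loewy} shows that $I(P)^N$ annihilates it. Hence $I(P)^{N(N+1)}$ annihilates $\bar M=M/I^{N+1}M$.

In this case $(u-1)^{p-1}$ is nonzero on $\bar M$ for some $u\in P$. Indeed, if not, Lemma \ref{loewy} gives $I^NM=I^{N+1}M$. As $I$ is nilpotent, this forces $\bar M=M$, contrary to $\sigma\neq0$. Next, the linear extension of $u\mapsto(u-1)^{p-1}$ maps $x(y_1-1)\cdots(y_j-1)$ into $I(P)^j$. To see this, write $y_i=1+t_i$ and expand: only the products involving every $t_i$ survive. So the norm test of $\bar M$ is a polynomial test of bounded complexity. Every element that it detects is detected by $\sigma$.

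We may therefore assume that $\sigma$ is polynomial, of degree at most $D$ on $P$. We next arrange that $F$ acts trivially on all the modules. Choose $j$ maximal such that the images of all $\sigma(u)$ lie in $I^jM$, and replace $M$ with $I^jM/I^{j+1}M$. Then, for each $i$ in turn, choose $j$ maximal such that some $\sigma(u)$ is nonzero on $W_1\otimes\dots\otimes I^jW_i\otimes\dots\otimes W_r$, and replace $W_i$ with $I^jW_i/I^{j+1}W_i$. Each replacement induces a test of degree at most $D$. Fixed vectors of $p'$-elements lift from quotient modules, so every element detected by the new test is detected by the old one.

Now let $s\le D$ be maximal such that $\sigma$ is nonzero on $\F_pP\cdot I^s$. For a $p$-element $u\in H$ and $f_1,\dots,f_s\in F$, put
\[
\sigma'(uF)(f_1,\dots,f_s)=\sigma\bigl(u(f_1-1)\cdots(f_s-1)\bigr).
\]
By the maximality of $s$ and the conjugacy of Sylow subgroups, the right side is unchanged when $u$ is multiplied by an element of $F$, and it is a homomorphism in each $f_i$. Thus $\sigma'$ is a test on $H/F$ with values in
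\[
\operatorname{Hom}\bigl((F/\Phi(F))^{\otimes s}\otimes W_1\otimes\dots\otimes W_r,\,M\bigr).
\]
Its degree on $P/F$ is at most $D-s$, so its complexity is at most $r+D$.

Suppose that $gF$ is detected by $\sigma'$, and put $C=C_F(g_{p'})$. The group $C$ covers the fixed points of $g_{p'}$ on $F/\Phi(F)$. Hence there are $f_1,\dots,f_s\in C$ and $w\in\bigotimes C_{W_i}(g_{p'})$ with
\[
\sigma\bigl(g_p(f_1-1)\cdots(f_s-1)\bigr)w\ne0 .
\]
In particular, $\sigma(g_px)w\ne0$ for some $x\in C$. By Lemma \ref{sz} this holds for at least $2^{-D}|C|$ elements $x\in C$. For these $x$ the element $gx$ is detected, since its $p$-part is $g_px$ and its $p'$-part is $g_{p'}$. Lemma \ref{coset} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
Consider series $R_0\le R_1\le\dots\le R_t=H$ of normal subgroups in which $R_0$ is a nilpotent $p'$-group and each $R_i/R_{i-1}$ is a nontrivial direct power of a simple group $T_i$. Call $\sum|T_i|$ the \emph{weight} of the series. By Lemma \ref{series} there is such a series of bounded weight. We argue by induction on the weight, for all $\kappa$ simultaneously.

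If $t=0$, then $H$ is a nilpotent $p'$-group and $\sigma(1)\neq0$. The identity is detected, and Lemma \ref{nilp} applies. So let $t\ge1$, put $T=T_1$, and let $P$ be a Sylow $p$-subgroup of $H$.

Suppose that $T$ has prime order $q$. There is a Sylow $q$-subgroup $Q$ of $R_1$ normalized by $P$: if $q=p$ take $P\cap R_1$, and otherwise note that $R_1$ is a $p'$-group. Put $K=N_H(Q)$. Then $P\le K$, $H=R_0K$, and
\[
K\cap R_1=Q\times(K\cap O_{q'}(R_0)).
\]
If $q\ne p$, the subgroups $K\cap R_i$ with $i\ge1$ form a series of smaller weight in $K$. If $q=p$, their images form such a series in $K/Q$, and we use Lemma \ref{descent}. In both cases induction shows that the set of detected elements is large in $K$. By Lemma \ref{nilp} it is large in $H=R_0K$.

Suppose now that $T$ is nonabelian. Let $\pi$ be the set of prime divisors of $|T|$, and put $O=O_{\pi'}(R_0)$. The complements to $O$ in $R_1$ form a single orbit under the $p'$-group $O$, so $P$ normalizes one of them, say $U$. Put $K=N_H(U)$. Then $H=OK$ and $K\cap R_1=U\times(K\cap O)$.

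Choose $q\in\pi$, taking $q=p$ if $p\in\pi$. As before, $P$ normalizes a Sylow $q$-subgroup $Q$ of $U$. Put $J=N_K(Q)$, so that $P\le J$ and $K=UJ$. The group $(J\cap R_1)/(J\cap R_0)$ is a direct power of $Y$, where $Y<T$ is the normalizer of a Sylow $q$-subgroup of $T$.

This direct power has a characteristic series whose factors are direct powers of simple groups with orders summing to at most $|Y|$. To construct it, choose a simple quotient $S$ of $Y$, pass to the intersection of the kernels of all epimorphisms onto $S$, and repeat. These operations commute with direct powers, and the product of the orders of the simple groups used is at most $|Y|$. Together with the subgroups $J\cap R_i$, this gives a series of smaller weight in $J$.

By induction the set of detected elements is large in $J$. Lemma \ref{semisimple}, applied in $K$ with $U_0=U\cap R_0$, shows that it is large in $K=UJ$. Lemma \ref{nilp} then shows that it is large in $H=OK$.
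\end{proof}

\section{Groups with many solutions of $x^n=1$}\label{sec:5}

We prove Theorems \ref{main1} and \ref{main2} together. Let $\mathcal X$ be the class of groups satisfying the hypothesis on Sylow subgroups in one of them. It is closed under subgroups and quotients. Constants may now depend on $n$ and on $c$ or $d$.

Write $G^n$ for the subgroup generated by the $n$th powers in $G$. Call $G$ \emph{critical} if $G^n\neq1$ and every proper quotient of $G$ has exponent dividing $n$. In that case $G^n$ is the unique minimal normal subgroup of $G$. Every finite group with $G^n\ne1$ has a critical quotient, and $P_n$ does not decrease on passing to quotients. So we only need to consider critical groups.

\begin{lemma}\label{abelian}
There is $\epsilon_0>0$ such that $P_n(G)\le1-\epsilon_0$ for every critical $G\in\mathcal X$ in which $G^n$ is abelian.
\end{lemma}
\begin{proof}
The subgroup $M=G^n$ is an elementary abelian $p$-group. Put $H=G/M$. The Sylow subgroups of $H$ have bounded class. In the situation of Theorem \ref{main2} this follows from Theorem \ref{higgins}, because they have prime exponent and groups of exponent $2$ or $3$ are metabelian.

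For $g\in G$ let $\nu_g$ be the operator $\sum_{j<n}g^j$ on $M$. We have $(ag)^n=\nu_g(a)g^n$ for $a\in M$. Thus, if $\nu_g\neq0$, at least half of the elements of $Mg$ fail to satisfy $x^n=1$.

Suppose that $p$ does not divide $n$. Then $H$ is a $p'$-group. Use the test on $H$ with $r=1$, $W_1=M$ and $\sigma(1)=\mathrm{id}_M$. An element is detected when it has a nonzero fixed vector, and then $\nu_g\ne0$. Proposition \ref{detect} gives the result, with a constant independent of $p$.

Suppose next that $p$ divides $n$ and that the Sylow $p$-subgroups of $G$ have bounded class. Let $p^a$ be the $p$-part of $n$. The exponent of $G$ divides $pn$ but not $n$, so $G$ has an element of order $p^{a+1}$. By Lemma \ref{power}, the formula $\sigma(u)=u^{p^a}\in M$ defines a polynomial test of bounded complexity on $G$, with $r=0$. Every detected element $g$ satisfies $g^n\ne1$, and again Proposition \ref{detect} gives the result.

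It remains to treat the case where $n$ is squarefree and divisible by $p$. If $(u-1)^{p-1}M=0$ for all $p$-elements $u\in H$, then the Sylow $p$-subgroups of $G$ have bounded class by Lemma \ref{loewy}, and the previous case applies. Otherwise $M$ defines a norm test on $H$. It detects exactly the cosets $Mg$ with $\nu_g\ne0$, so Proposition \ref{detect} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $G\in\mathcal X$ be critical. By Lemma \ref{abelian} and Theorem \ref{larsen} we may assume that $M=G^n$ is a direct power of a nonabelian simple group $S$ of $n$-bounded order. We bound $1-P_n(G)$ from below by induction on $|S|$.

For some prime $p$ there is a $p$-element $u$ with $u^n\ne1$. As $u^n\in M$, the prime $p$ divides $|S|$. Let $P$ be a Sylow $p$-subgroup containing $u$, and put $K=N_G(P\cap M)$. Then $G=MK$ and $1\ne K^n\le K\cap M$. The group $K\cap M$ is a direct power of a proper subgroup of $S$. So the minimal normal subgroup of a critical quotient of $K$ is abelian or a direct power of a simple group smaller than $S$. By Lemma \ref{abelian} or by induction, $1-P_n(K)\ge\delta$ for a positive constant $\delta$. Hence a proportion at least $\delta$ of the cosets of $M$ in $G$ contain an element $x$ with $x^n\ne1$.

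We claim that such elements have density at least $|S|^{-n}$ in each of these cosets. We may assume that the coset is $gM$ with $g^n=1$. Write $M=B_1\times\dots\times B_m$, where each $B_l$ is the product of a $\langle g\rangle$-orbit of simple factors. Then $|B_l|\le|S|^n$. For $b_l\in B_l$ we have $(gb_l)^n\in B_l$ and
\[
(gb_1\cdots b_m)^n=(gb_1)^n\cdots(gb_m)^n .
\]
So $(gb_l)^n\ne1$ for some $l$ and some $b_l$, and with this $b_l$ the product is nontrivial for every choice of the other coordinates. This proves the claim. Therefore $1-P_n(G)\ge\delta|S|^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For squarefree $n$ apply Theorem \ref{main2}. The absence of a gap for other $n$ is the result of \cite{abs}. We include a short construction only to exhibit the bound on the derived length.

Let $p^a$ be the $p$-part of $n$, where $a\ge2$, and put $q=p^{a-1}$. In the free associative $\F_p$-algebra on $X_1,\dots,X_p$, truncated above degree $q$, the elements $x_i=1+X_i$ generate a finite $p$-group $L$. Let $\alpha$ be the automorphism permuting the $x_i$ cyclically. If $y\in L$ has linear part $\sum e_iX_i$, then $y^q=1+(\sum e_iX_i)^q$. So $L^q$ is central and elementary abelian. The coefficient of $(X_1\cdots X_p)^{q/p}$ defines a homomorphism $\lambda\colon L^q\to\F_p$ with $\lambda(y^q)=e_1\cdots e_p$. In particular, $\lambda$ is $\alpha$-invariant.

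Let $U$ be an elementary abelian $p$-group, and let $B$ be the direct product of copies of $L$ indexed by $U$. Let $\alpha$ act on every copy, and let $U$ permute the copies regularly. Denote by $Z$ the kernel of the sum of the maps $\lambda$ on $B^q$, and put
\[
G=\bigl(B\rtimes(\langle\alpha\rangle\times U)\bigr)/Z .
\]
This is a $p$-group of $n$-bounded derived length. If $b\in B$ and $v\in\langle\alpha\rangle\times U$, then $(bv)^{pq}$ lies in $B^q$ and commutes with $v$. If $v\notin\langle\alpha\rangle$, all orbits of $v$ on the coordinates have length $p$, and so $(bv)^{pq}\in Z$. Hence $P_n(G)\ge1-1/|U|$. On the other hand, placing $x_1$ in a single coordinate gives $(x_1\alpha)^{pq}=(x_1\cdots x_p)^q\notin Z$. So $G^n\ne1$, and letting $|U|$ grow shows that there is no gap.
\end{proof}

\end{document}
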